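\documentclass[prl,twocolumn,amsmath,amssymb,a4paper]{revtex4}

\begin{document}

\title{Exact threshold for thermal entanglement due to radiation pressure in a lossy cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Does the entanglement between a cavity field and a hot mirror survive when the cavity leaks, the mirror is damped and the light is mixed? In this Letter we derive a necessary and sufficient separability criterion for the nonlinear radiation pressure interaction, valid for every initial state of the light. Photon loss does not shift the threshold at all, at any time for an undamped mirror and for at least half a period for a damped one. For coherent or displaced thermal light the threshold is also independent of the coupling and of the amplitude. A Brownian mirror with friction rate $\gamma$ then becomes entangled at every temperature $T$, and for large $T$ it stays so for a time $(10\hbar^2/\gamma k_B^2T^2)^{1/3}$.
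\end{abstract}

\maketitle

Heat does not always prevent a large object from becoming entangled. Ferreira, Guerreiro and Vedral showed that radiation pressure entangles a coherent cavity field with a movable mirror prepared at any finite temperature \cite{FGV}. Their field is pure, their cavity is perfect, and their mirror is cut off from its heat bath during the interaction.

That closed problem is now covered by the criteria of Roszak and Cywi\'nski, which decide whether a pure system becomes entangled under a unitary dephasing interaction \cite{Roszak}. Less is known beyond it. For a mixed qubit coupled to thermal oscillators, Pernice and Strunz found one sufficient condition for separability and another for entanglement, with an undecided region between them \cite{Pernice}. For general mixed qubits the pure-state criteria become mere witnesses \cite{Strzalka}, and witnesses have also been designed for mechanical experiments \cite{Prem}. Sharp results with dissipation are available for linearized dynamics, where the state is Gaussian \cite{Vitali,Miao}. In particular, the stationary entanglement of an oscillator with a reflected beam has a threshold independent of the coupling, although optical loss spoils this independence \cite{Direkci}.

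The nonlinear interaction produces a mixed, non-Gaussian state of two infinite-dimensional systems. Can one say exactly when this state is entangled, and which imperfections destroy the entanglement?

In this Letter we show that the answer is governed by a single number, computed from the fluctuations of the mirror in the dark. For an undamped mirror, the conclusion of \cite{FGV} survives any finite rate of photon loss and any initial thermal occupation of the field. Mechanical damping gives the entanglement a finite lifetime, which we calculate. For a perfect cavity we also obtain a lower bound on the negativity which, for bright enough light, does not decay with temperature.

We take the radiation pressure Hamiltonian \cite{Law} in the frame rotating with the cavity mode $a$,
\begin{equation}
H=H_M-\sqrt2\,\hbar g\,a^\dag a\,x ,\qquad g>0 .
\end{equation}
The mirror has frequency $\omega$ and annihilation operator $b=(x+ip)/\sqrt2$, and $H_M$ is any quadratic Hamiltonian for the mirror and its bath. White-noise baths are included, because we use only linear equations of motion and Gaussian statistics. Mirror and bath start in a Gaussian state of zero mean, in which averages are written $\langle\cdot\rangle$. The light starts uncorrelated with them, in an arbitrary state with Fock matrix $\varrho_{nm}$. It is not driven afterwards, and it leaks into the vacuum through the Lindblad operator $\sqrt\kappa\,a$. We study the joint state $\rho(t)$ of cavity and mirror.

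Let $x(s),p(s)$ be the Heisenberg operators for $g=0$. A photon that stays until time $s$ picks up the phase
\[
\Phi_s=\sqrt2\,g\int_0^s x(u)\,du,\qquad \Phi\equiv\Phi_t .
\]
A one-mode symplectic transformation of $x(t),p(t)$ gives an annihilation operator $c$ with $\langle c^2\rangle=0$. We assume that the mirror is mixed, so $N=\langle c^\dag c\rangle>0$, and put $\nu=2N+1$. With
\[
A=i\langle c\,\Phi\rangle,\qquad B=i\langle\Phi\,c\rangle,\qquad \sigma^2=\langle\Phi^2\rangle ,
\]
the number in question is
\begin{equation}
\Delta(t)=\frac{|A|^2}{N}+\frac{|B|^2}{N+1}-\sigma^2 .
\label{Delta}
\end{equation}
A photon that escapes at time $s$ shifts $c$ by the kick $d_s=i[c,\Phi_s]$, and $d_t=A-B$. We call the kicks \emph{one-sided} if there is a complex $\zeta$ with $\mathrm{Re}(\zeta^*d_s)>0$ for almost all $s\in(0,t)$. Finally, define
\begin{equation}
\varrho^{\Delta}_{nm}=\varrho_{nm}\,e^{\Delta(n-m)^2/2},
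\end{equation}
and write $\varrho^\Delta\geq0$ when all its finite principal blocks are positive semidefinite. Our main result is the following.

\emph{(i) If $\varrho^{\Delta}\geq0$, then $\rho(t)$ is separable for every $\kappa\geq 0$.}

\emph{(ii) Otherwise $\rho(t)$ is entangled, with a nonpositive partial transpose, provided that $\kappa=0$ or the kicks are one-sided.}

For $\Delta\leq0$ the matrix $\varrho^\Delta$ is the average of $\varrho$ over a Gaussian phase of variance $-\Delta$, so it is always positive. For $\Delta>0$ the criterion asks whether that much phase diffusion can be removed from $\varrho$. The absence of $\kappa$ has a simple heuristic explanation. If every lost photon pushes the mirror into the same half of phase space, then finding the mirror far out in the other half is evidence that none was lost. The proof of (ii) makes this precise.

We first solve the dynamics; related solutions appear in \cite{Solutions,Qvarfort,Braccini}. Suppose that $j$ photons escape at times $s_1,\dots,s_j$ and $n$ remain. Since $[x(u),x(u')]$ is a number, the interaction-picture propagator of mirror and bath is $e^{i\varphi_n}e^{i\sum_l\Phi_{s_l}}e^{in\Phi}$, where the real phase $\varphi_n$ depends only on $n$ and the escape times. The middle factor shifts $c$ by $d=\sum_l d_{s_l}$. Summing over the quantum jumps gives
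\begin{align}
\langle n|\rho(t)|m\rangle={}&\sum_{j\geq0}\frac{\kappa^j}{j!}\int_{[0,t]^j}\!d^js\;e^{-\kappa\sum_l s_l}\,w_nw_m^*\nonumber\\
&\times\varrho_{n+j,m+j}\,D(d)M_{nm}D(d)^\dag .
\label{state}
\end{align}
Here $w_n=e^{i\varphi_n-\kappa nt/2}\sqrt{(n+j)!/n!}$, and $D$ is the displacement operator of $c$. The mirror operator $M_{nm}$ is defined by $\mathrm{Tr}(M_{nm}O)=\langle e^{-im\Phi}Oe^{in\Phi}\rangle$ for functions $O$ of $c,c^\dag$. For $n=m$ the scalar weights in (\ref{state}) add up to the probability of finding $n$ photons. By the Cauchy--Schwarz inequality they are therefore absolutely summable for all $n,m$.

Wick's theorem gives, with $\mu_{nm}=nA-mB$,
\begin{align}
\mathrm{Tr}\big(M_{nm}e^{\lambda c^\dag}e^{-\lambda^*c}\big)={}&e^{-\sigma^2(n-m)^2/2}\nonumber\\
&\times e^{-N|\lambda|^2+\lambda\mu_{mn}^*-\lambda^*\mu_{nm}} .
\label{char}
\end{align}
Equivalently, between coherent states of $c$,
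\begin{align}
\langle z|M_{nm}|z'\rangle={}&\frac{\langle z|z'\rangle}{N+1}\,e^{-\sigma^2(n-m)^2/2}\nonumber\\
&\times\exp\Big[-\frac{(z'-\mu_{nm})(z^*-\mu_{mn}^*)}{N+1}\Big].
\label{coh}
\end{align}
Conjugation by $D(d)$ adds $d$ to both $\mu_{nm}$ and $\mu_{mn}$.

To prove (i) we expand $M_{nm}$ in pure states of the mirror. The expansion of \cite{Pernice} uses coherent states. We use squeezed states instead, as in the theory of Gaussian separability \cite{Simon}, and adjust the squeezing. Choose the phase of $c$ so that $AB\geq0$. By (\ref{char}), the Wigner function of $M_{nm}$ is $e^{-\sigma^2(n-m)^2/2}$ times a product of two normalized Gaussians of variance $\nu/2$, one for each quadrature of $c$. Their complex centers are $nv_1+mv_1^*$ and $nv_2+mv_2^*$, where
\[
v_1=\frac{A-B^*}{\sqrt2},\qquad v_2=\frac{A+B^*}{i\sqrt2}.
\]
If $P$ is the larger and $Q$ the smaller of $|A|$ and $|B|$, then $|v_{1,2}|^2=(P\mp Q)^2/2$.

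Let $|r\rangle$ be the squeezed state centered at $r=(r_1,r_2)$ with variances $\xi/2$ and $1/2\xi$, where $1/\nu<\xi<\nu$. Variances add under convolution. Hence $M_{nm}$ is the integral of $|r\rangle\langle r|$ against the same weight with the variances reduced to $W_1=(\nu-\xi)/2$ and $W_2=(\nu-1/\xi)/2$. In the exponent of this weight, the only term containing both $n$ and $m$ is $-nm\Delta_\xi$, with
\[
\Delta_\xi=\frac{(P-Q)^2}{2W_1}+\frac{(P+Q)^2}{2W_2}-\sigma^2 .
\]
Collecting the other terms into functions $h_n(r)$, we obtain
\begin{equation}
M_{nm}=e^{\Delta_\xi(n-m)^2/2}\int d^2r\;h_n(r)h_m(r)^*\,|r\rangle\langle r| .
\label{sep}
\end{equation}
Now take
\[
\xi=\frac{(N+1)P+NQ}{(N+1)P-NQ},\quad
W_{1,2}=\frac{N(N+1)(P\mp Q)}{(N+1)P\mp NQ},
\]
which gives $\Delta_\xi=P^2/N+Q^2/(N+1)-\sigma^2$. If $P=Q>0$, then $W_1=v_1=0$, the first Gaussian is $\delta(r_1)$, and the same value results. If $P=0$ we take $\xi=1$.

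When $|A|\geq|B|$ we have $\Delta_\xi=\Delta$. When $|A|<|B|$ we have $\Delta_\xi\leq0$. Indeed, $c$ and $c^\dag$ are orthogonal for the inner product $\langle O^\dag O'\rangle$, and Bessel's inequality for $\Phi$ reads $|B|^2/N+|A|^2/(N+1)\leq\sigma^2$. In both cases the hypothesis of (i) gives $\varrho^{\Delta_\xi}\geq0$. Inserting (\ref{sep}) in (\ref{state}) now writes $\rho(t)$ as a mixture of products of the mirror states $D(d)|r\rangle$ with the optical matrices
\[
w_nh_n\;\varrho^{\Delta_\xi}_{n+j,m+j}\;(w_mh_m)^* .
\]
These are positive, being diagonal congruences of principal submatrices of $\varrho^{\Delta_\xi}$, and their weighted traces add up to one. This proves (i).

To prove (ii) we apply the Peres criterion \cite{Peres}, using test states whose amplitude depends on $n$ as in \cite{Pernice}. Put $z_n=Z-nA/N$, with $Z$ a free complex number. If the partial transpose of $\rho(t)$ is positive, so is every finite block of
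\[
K_{nm}(Z)=\langle m,z_n|\rho(t)|n,z_m\rangle .
\]
By (\ref{coh}), $\langle z_n|M_{mn}|z_m\rangle$ is the exponential of a quadratic polynomial in $n,m$, which is conjugated when $n$ and $m$ are exchanged. The coefficient of $nm$ is
\[
\frac{|A|^2}{N^2}+\sigma^2-\frac{(N+1)|A|^2}{N^2}-\frac{|B|^2}{N+1}=-\Delta .
\]
There are therefore nonzero numbers $f_n(Z)$ such that
\begin{align}
\langle z_n|M_{mn}|z_m\rangle&=f_n^*f_m\,e^{\Delta(n-m)^2/2},\label{test}\\
|f_n|^2&=\frac{e^{-|Z-nC|^2/(N+1)}}{N+1},\label{fn}
\end{align}
where $C=(N+1)A/N-B$.

Fix a finite block on which $\varrho^\Delta$ is not positive. For $\kappa=0$ only the term $j=0$ of (\ref{state}) is present, and
\begin{equation}
K_{nm}/(f_n^*f_m)=w_n^*w_m\,\varrho^\Delta_{mn}.
\label{limit}
\end{equation}
Since no $w_n$ vanishes, this block is not positive. For $\kappa>0$ set $Z=-R\zeta$ with $R>0$. By (\ref{coh}), a total kick $d$ multiplies (\ref{test}) by
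\[
\exp\frac{d^*(z_m-\mu_{mn})+d\,(z_n-\mu_{nm})^*-|d|^2}{N+1}.
\]
The modulus of this factor is at most
\[
\exp\frac{-2R\,\mathrm{Re}(\zeta^*d)+\Lambda|d|-|d|^2}{N+1},
\]
where $\Lambda$ depends on the block but not on $R$ or $d$. For one-sided kicks and $j\geq1$ we have $\mathrm{Re}(\zeta^*d)>0$ almost everywhere. The factor is then bounded by $e^{\Lambda^2/4(N+1)}$ and tends to zero as $R\to\infty$. Because the weights in (\ref{state}) are absolutely summable, dominated convergence removes all terms with $j\geq1$, and (\ref{limit}) holds in the limit. Positive matrices form a closed set, so $K$ fails to be positive at some finite $R$. This proves (ii).

For the usual states of light the criterion reduces to a sign. Positivity of $\varrho^\Delta$ fails as soon as
\[
|\varrho_{nm}|^2e^{\Delta(n-m)^2}>\varrho_{nn}\varrho_{mm}
\]
for one pair $n,m$. If $\Delta>0$, this happens for every pure state other than a Fock state. It also happens for a thermal state of any occupation $n_c$ displaced by any $\alpha\neq0$. There $|\varrho_{n0}|^2=\varrho_{00}^2|\alpha/(n_c+1)|^{2n}/n!$, and the factor $e^{\Delta n^2}$ prevails for large $n$. For all these states, under the proviso of (ii),
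\begin{equation}
\rho(t)\ \text{is entangled}\iff\Delta(t)>0 .
\label{sign}
\end{equation}
As $\Delta\propto g^2$, the threshold involves none of $g$, $\kappa$, $\alpha$ and $n_c$. Unless stated otherwise, we consider these states from now on.

The sign is easier to read after rearranging (\ref{Delta}) as
\begin{equation}
\Delta=\frac{2N}{\nu}\,\delta-\sigma_r^2,\qquad \delta=\frac{|C|^2}{2(N+1)},
\label{split}
\end{equation}
with $\sigma_r^2=\sigma^2-|A+B|^2/\nu$. In terms of symmetrized covariances, $\sigma_r^2$ is the variance of $\Phi$ left after linear regression on $x(t),p(t)$. It is the phase noise of which the mirror keeps no record.

Consider first a mirror with quantum-optical damping, described by the Lindblad operators $\sqrt{\gamma(\bar n+1)}\,b$ and $\sqrt{\gamma\bar n}\,b^\dag$. Here $\bar n=1/(e^\theta-1)$ and $\theta=\hbar\omega/k_BT$, and the mirror starts in equilibrium. Put $\epsilon=\gamma/2+i\omega$ and $\eta(s)=1-e^{-\epsilon s}$. Then $c=b(t)$, $N=\bar n$ and
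\begin{gather*}
d_s=ig\int_0^se^{-\epsilon(t-u)}du,\quad A=(\bar n+1)d_t,\quad B=\bar n\,d_t,\\
\sigma^2=2\nu g^2\int_0^t\mathrm{Re}[\eta(s)/\epsilon]\,ds .
\end{gather*}
Using $\partial_s|\eta/\epsilon|^2=2\,\mathrm{Re}(\eta/\epsilon)-\gamma|\eta/\epsilon|^2$ we find
\begin{equation}
\Delta=\frac{\nu g^2}{|\epsilon|^2}\left[\frac{|\eta(t)|^2}{\bar n(\bar n+1)}-\gamma\int_0^t|\eta(s)|^2ds\right].
\label{rwa}
\end{equation}
For $\zeta=-e^{-i\omega t}$, the projection $\mathrm{Re}(\zeta^*d_s)$ is a positive multiple of
\begin{equation}
\int_0^se^{\gamma u/2}\sin\omega u\;du .
\label{side}
\end{equation}
The kicks are thus one-sided for $t\leq\pi/\omega$. If $\gamma=0$ they are one-sided for all $t$, since (\ref{side}) is then $(1-\cos\omega s)/\omega$.

For an undamped mirror, with $k=g/\omega$,
\begin{equation}
\Delta=8k^2\sinh\theta\,\sin^2(\omega t/2).
\label{free}
\end{equation}
Hence light and mirror are entangled at all times except whole periods, however hot the mirror, however lossy the cavity and however large $n_c$. The result of \cite{FGV} is the case $\kappa=n_c=0$. Phase noise acts differently from thermal noise. A coherent state with Gaussian phase noise of variance $\Delta_0$ gives entanglement exactly when $\Delta>\Delta_0$, so there is a critical temperature, fixed by $\sinh\theta=\Delta_0/8k^2$.

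For $\kappa=0$ and any finite number of undamped thermal modes, $M_{nm}$ is a tensor product. The identities (\ref{sep}) and (\ref{test}) then multiply, and the criterion holds with (\ref{free}) summed over the modes. A qubit is therefore entangled with such a bath if and only if $e^\Delta|\varrho_{01}|^2>\varrho_{00}\varrho_{11}$. Here $\Delta/2$ is the function in the entanglement condition of \cite{Pernice}, and the region left undecided there is removed.

With damping, (\ref{rwa}) is still positive at short times for every finite $T$. Moreover $|\eta|^2\leq4$ and $|\eta(s)|^2\geq\sin^2\omega s$, while $|\eta(s)|^2\geq1$ when $\cos\omega s\leq0$. For $t\geq\pi/\omega$ the integral in (\ref{rwa}) is therefore at least $3\pi/4\omega$. If $\bar n(\bar n+1)\geq2\omega/\gamma$, it follows that $\Delta<0$ at all these later times, and (i) applies. For such a mirror (\ref{sign}) holds at all times and for all $\kappa$. Expanding $\eta(s)\simeq\epsilon s$ gives the lifetime $3/\gamma\bar n^2$ as $\bar n\to\infty$.

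For a colder mirror $\Delta$ can be positive in later periods, and there one-sidedness cannot be dropped from (ii). Take $t=3\pi/\omega$, $\kappa>0$, the state $(|0\rangle+|1\rangle)/\sqrt2$, and $\gamma>0$ small enough that $\Delta>0$. The kicks $d_s\propto e^{\epsilon s}-1$ at $\omega s=\pi/2,\pi,3\pi/2,2\pi$ contain the origin in the interior of their convex hull. Some bounded probability density on $(0,t)$, independent of $g$, therefore gives $d_s$ zero mean. The thermal state $M=M_{00}$ obeys
\[
D(d)MD(d)^\dag=e^{-|d|^2\sinh\theta}M^{1/2}e^{Y}M^{1/2},
\]
with $Y=2\sinh(\theta/2)(dc^\dag+d^*c)$. Since $e^Y\geq1+Y$, the term $j=1$ of (\ref{state}) is at least $\frac{\varepsilon_0}2|0\rangle\langle0|\otimes M$, with $\varepsilon_0>0$ uniformly for small $g$. Moving this amount into the term $j=0$ multiplies $\varrho_{00}$ by $1+\varepsilon_0$ and leaves a positive product operator behind. By (\ref{sep}), the state is separable once $g$ is so small that $e^\Delta\leq1+\varepsilon_0$.

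At high temperature the entanglement lasts much less than a period. On this scale the rotating-wave approximation behind (\ref{rwa}) is unreliable, and friction should act on the momentum alone. We therefore turn to the completely positive Caldeira--Leggett equation \cite{Breuer}. Its drift and diffusion matrices for $(x,p)$ are
\[
\mathsf F=\begin{pmatrix}0&\omega\\-\omega&-\gamma\end{pmatrix},\qquad
\mathsf D=\begin{pmatrix}\gamma\theta/8&0\\0&2\gamma/\theta\end{pmatrix},
\]
and we fix $0<\gamma<2\omega$. The mirror starts in the stationary state, whose covariance solves $\mathsf F\mathsf V+\mathsf V\mathsf F^T+\mathsf D=0$. This gives $\mathsf V=\theta^{-1}[1+O(\theta^2)]$ and $\nu=(2/\theta)[1+O(\theta^2)]$. The responses of $x(t)$ and $p(t)$ to a force at time $u$ span the functions $e^{\gamma u/2}\cos\Omega u$ and $e^{\gamma u/2}\sin\Omega u$, where $\Omega^2=\omega^2-\gamma^2/4$. So (\ref{side}) applies with $\Omega$ in place of $\omega$ and a suitable $\zeta$, and the kicks are one-sided for $t\leq\pi/\Omega$.

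The symmetrized correlations are those of a classical stationary Ornstein--Uhlenbeck process. Run backwards from time $t$, it is again such a process, with the same diffusion and with drift $\tilde{\mathsf F}=\mathsf V\mathsf F^T\mathsf V^{-1}=\mathsf F^T+O(\theta^2)$. The part of $\Phi$ not determined by $x(t),p(t)$ comes from the backward noise, so
\begin{gather*}
\sigma_r^2=2g^2\int_0^t y(s)\,\mathsf D\,y(s)^Tds,\\
y(s)=\int_0^s(1,0)\,e^{\tilde{\mathsf F}u}du .
\end{gather*}
Let $\simeq$ denote equality up to a factor that tends to one as $t$ and $\theta$ tend to zero. Componentwise $y(s)\simeq(s,-\omega s^2/2)$, and hence
\[
\sigma_r^2\simeq g^2\left(\frac{\gamma t^3}{6\nu}+\frac{\gamma\nu\omega^2t^5}{10}\right).
\]
For the other term of (\ref{split}), note that $NC=(A+B+\nu d_t)/2$, with $A+B\simeq i\nu gt$ and $d_t\simeq igt$. Thus $2N\delta/\nu\simeq4g^2t^2/\nu$.

At any fixed temperature, $NC=\nu d_t+O(t^2)$ and $\sigma_r^2=O(t^3)$, so $\Delta>0$ at short times. At high temperature the $t^3$ term is negligible, and the other two balance at
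\begin{equation}
t_*=\left(\frac{10\,\hbar^2}{\gamma\,k_B^2T^2}\right)^{1/3}.
\label{life}
\end{equation}
There is no later revival. Correlations and responses decay exponentially, so $\delta=O(g^2/\nu)$ uniformly in $t$, whereas $\sigma_r^2$ increases with $t$ and is of order $g^2\nu$ at any fixed $t>0$. Consequently, for every $\varepsilon>0$ and all sufficiently high $T$, the state is entangled for $0<t<(1-\varepsilon)t_*$ and separable for all $t>(1+\varepsilon)t_*$. This holds simultaneously for all $g$, $\kappa$, $\alpha\neq0$ and $n_c$. The mass and frequency of the mirror do not appear in $t_*$.

It remains to ask how much entanglement there is. In \cite{FGV} the entanglement in each fixed subspace was shown to vanish as $T\to\infty$, and a large amplitude was proposed as a remedy. We can confirm this for $\kappa=0$ by bounding the negativity $\mathcal N$, the trace of the negative part of the partial transpose \cite{Vidal}. Let the light be pure, with photon distribution $p_n$, and let $\Delta>0$.

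The map from the partial transpose to $K(Z)$ is positive, and it preserves the trace after integration with $d^2Z/\pi$. It cannot increase the trace of the negative part, and neither can a restriction to disjoint blocks. Put $q_n=p_n|f_n|^2$ and fix an integer $L\geq1$. By (\ref{limit}), the block $\{n,n+L\}$ has determinant $-q_nq_{n+L}(e^{\Delta L^2}-1)$ and largest eigenvalue at most $e^{\Delta L^2/2}(q_n+q_{n+L})$. These blocks form two families of disjoint blocks, according to the parity of $\lfloor n/L\rfloor$. Averaging over the two families,
\[
\mathcal N\geq\sinh\frac{\Delta L^2}{2}\sum_n\int\frac{d^2Z}{\pi}\,\frac{q_nq_{n+L}}{q_n+q_{n+L}} .
\]
Equation (\ref{fn}) gives $\int|f_nf_{n+L}|\,d^2Z/\pi=e^{-\delta L^2/2}$, and the denominators sum and integrate to at most two. The Cauchy--Schwarz inequality then yields
\begin{equation}
\mathcal N\geq\frac12\,e^{-\delta L^2}\sinh\frac{\Delta L^2}{2}\,\Big(\sum_n\sqrt{p_np_{n+L}}\Big)^2 .
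\label{neg}
\end{equation}

For a coherent state, the squared distance between the unit vector $(\sqrt{p_n})$ and its shift by one step is
\[
\sum_np_n\Big(1-\frac{\sqrt n}{|\alpha|}\Big)^2\leq\sum_np_n\Big(1-\frac{n}{|\alpha|^2}\Big)^2=\frac1{|\alpha|^2}.
\]
By the triangle inequality, the sum in (\ref{neg}) is at least $1-L^2/2|\alpha|^2$. For the undamped mirror at $t=\pi/\omega$, both $\Delta$ and $\delta$ behave as $8k^2/\bar n$ for large $\bar n$. Taking for $L$ the integer nearest to $\delta^{-1/2}$ gives $\mathcal N>0.09$ at all sufficiently high temperatures, provided that $|\alpha|^2\geq3\bar n/k^2$. An intensity proportional to $T$ thus maintains a fixed amount of entanglement.

As an example with damping, take $\omega=10^7\,\mathrm{s}^{-1}$, $k=1$ and $\alpha=10^6$, following \cite{FGV}, but with $T=300\,$K and Brownian friction $\gamma=1\,\mathrm{s}^{-1}$. Then $t_*\approx1.9\,$ns, which is far longer than $\hbar/k_BT$ and far shorter than a period. At $t=t_*/2$ the leading-order expressions give $\Delta/\delta\approx7/8$ and $|\alpha|^2\delta\approx44$. For a perfect cavity the bound (\ref{neg}) is then about $0.08$.

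In this Letter the separability of a cavity field and a thermal mirror was reduced to the positivity of one matrix, without linearizing the interaction. For one-sided kicks, photon loss leaves the boundary between entangled and separable states exactly where it was. Phase noise in the light can impose a critical temperature, and friction on the mirror imposes the lifetime (\ref{life}).

With strong loss or hot light our proof finds the entanglement in rare events, and its amount may be very small. Quantifying it there remains open, as do the continuously driven cavity and the later revivals of a cold, damped mirror in a lossy cavity.

\end{document}
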